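# Kaledin's formality theorem by diagonalizing one operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Kaledin and Lunts on the formality of $A_\infty$ and DG algebras: the criterion by Kaledin classes, faithfully flat descent, and formality in families. Formality is equivalent to a linear equation $[m,E]=m$ for an operator $E$ on the bar construction. Given a solution, the formality isomorphism is the binomial coefficient $\binom{E-1}{\ell-1}$ on words of length $\ell$. The proof also removes Lunts's noetherian hypothesis and shows that, under his projectivity hypothesis, the formal locus is a closed subscheme compatible with every base change.

## 1. The theorems

Let $R$ be a commutative $\mathbb Q$-algebra and $A$ a $\mathbb Z$-graded projective $R$-module. Let
$$T=\bigoplus_{\ell\ge1}T_\ell,\qquad T_\ell=A[1]^{\otimes\ell},$$
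be the reduced tensor coalgebra, with deconcatenation coproduct $\Delta$.

An operator $X$ on $T$ that does not increase length is a sum $X_1+X_2+\cdots$, where the component $X_k$ of *arity* $k$ lowers length by exactly $k-1$. The coderivations of degree $p$ form the module
$$\mathfrak g^p=\prod_{k\ge1}\mathfrak g^p_k,\qquad \mathfrak g^p_k\cong\operatorname{Hom}^p_R(T_k,A[1]).$$
Brackets are graded commutators. An *isotopy* is a degree zero coalgebra automorphism $F$ of $T$ with $F_1=\mathrm{id}$. Conjugation by an isotopy does not change the first nonzero component of an operator.

Fix a minimal $A_\infty$-structure on $A$, that is, $m=m_2+m_3+\cdots\in\mathfrak g^1$ with $m^2=0$. As in [L], no units are required. The algebra $A$ is *formal* if $F^{-1}mF=m_2$ for some isotopy $F$. The Appendix proves the standard equivalence with the definition by zigzags of quasi-isomorphisms, and translates the results to DG algebras.

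For a commutative $R$-algebra $S$, put $A_S=A\otimes_RS$. If $A$ is formal, so is $A_S$.

The Hochschild differential of the graded algebra $(A,m_2)$ is
$$\delta=[m_2,-]\colon\mathfrak g^p_k\to\mathfrak g^{p+1}_{k+1}.$$
Write $HH^{p+1}_c$ for the direct sum over $k$ of its cohomology at $\mathfrak g^p_k$. This is the Hochschild cohomology with compact supports of $(A,m_2)$ used in [L].

Finally, put $\tilde m=\sum_k h^{k-2}m_k$. Let $1\le n\le\infty$, with the convention $h^\infty=0$.

- The *Kaledin class* $K_n$ is the class of $\partial_h\tilde m$ in $H^1(\mathfrak g[[h]]/h^n,[\tilde m,-])$.
- The algebra $A$ is *$n$-formal* if there is a series of degree zero operators $\Phi=\mathrm{id}+h\Phi^{(1)}+\cdots$ such that, modulo $h^{n+1}$, we have $\Delta\Phi\equiv(\Phi\otimes\Phi)\Delta$ and $\tilde m\equiv\Phi m_2\Phi^{-1}$.

**Theorem 1.** The algebra $A$ is $n$-formal if and only if $K_n=0$. Moreover,
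$$A\text{ is formal}\iff K_\infty=0\iff A\text{ is $n$-formal for every finite }n.$$

**Theorem 2.** Suppose that $A$ is finitely generated as an $R$-module.

**(a)** If $S$ is faithfully flat over $R$ and $A_S$ is formal, then $A$ is formal.

**(b)** If $R$ is a domain, $HH^2_c$ is torsion free and $A_{\operatorname{Frac}R}$ is formal, then $A$ is formal.

**(c)** If every $HH^p_c$ is projective, there is an ideal $J\subset R$ such that, for every commutative $R$-algebra $S$,
$$A_S\text{ is formal}\iff JS=0.$$

Theorem 1 is Kaledin's criterion [Ka], including its form in [L, 5.7(a), 5.8]. Parts (a) and (b) of Theorem 2 are [L, 6.2, 6.3]. Part (c) contains [L, 6.4–6.7], because it has the following immediate consequences.

- The points with formal fibre form the closed set $V(J)$.
- If $\bigcap_r I^r=0$ and every $A_{R/I^r}$ is formal, then $J\subset\bigcap_r I^r=0$, so $A$ is formal.
- If the Jacobson radical of $R$ is zero and all closed fibres are formal, then again $J=0$ and $A$ is formal.

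## 2. Earlier proofs and what is new

**Earlier work.** Descent of formality over fields goes back to Sullivan [Su] and Halperin–Stasheff [HS]. Kaledin [Ka] introduced his class and applied it to families, and Lunts [L] supplied the foundations and proofs. The theory was extended to operads and properads by Melani–Rubió [MR] and Emprin [E1], and to categories by Mladenov [Ml1]. Emprin [E2] derives descent and formality in families from one transmission theorem, which combines Kaledin's criterion with a spectral sequence.

The link with the grading derivation is also known. Seidel's criterion [AS] says that formality follows if this derivation lifts to a Hochschild cocycle. Manetti [Ma] gave a spectral sequence version for DG Lie algebras; see also [MR, Ml2, E2]. Saleh [Sa] gave a direct obstruction theory over a field.

The shortest arguments I know are those of [AS] and [Sa]. Like Lunts's, they remove the higher products one at a time. Each step changes the $A_\infty$-structure, one shows that the next obstruction still vanishes, and at the end one composes infinitely many changes of coordinates.

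**What is new.** We keep $m$ fixed, solve a triangular linear system, and change coordinates once, by a closed formula. The steps of the earlier proofs are replaced as follows.

| Earlier step | Replacement |
|---|---|
| Gauge invariance of the Kaledin class ([L, 4.1], [E1]) | Conjugating $m$ and $E$ conjugates $[m,E]-m$ |
| Inductive construction of the trivialization ([L, 4.5, 5.8], [AS], [Sa]) | The formula of Lemma 3 |
| Further gauge inductions ([L, §6], [Sa]) or a spectral sequence [E2] | The leading-term observation of Lemma 5 |
| Comparison and base change of Hochschild cohomology over $R[h]/h^n$ ([L, 5.9, 6.2]) | Cokernels commute with base change |

Theorem 2(c) is also stronger than its counterpart in [L], where $R$ is noetherian and the formal locus is shown only to be stable under specialization. I have not found the statement for arbitrary base change in the literature. I do not treat the more general algebraic structures and coefficient rings of [E1, E2].

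**Borrowed ideas.** Lemma 3 is a coalgebra form of the linearization of Euler-like vector fields. The use of that linearization to prove normal form theorems comes from [BLM, Me]. The eigenspace argument is an infinitesimal version of Sullivan's argument with grading automorphisms [Su, §12]. Normalizing into a complement of the coboundaries, as in the proof of Theorem 2(c), is a standard device; compare [Po].

## 3. Proof of Theorem 1

Let $N$ be the coderivation that acts on $T_\ell$ as multiplication by $\ell$. Then $[X_k,N]=(k-1)X_k$ for every operator $X_k$ of arity $k$.

An *Euler operator* is a coderivation
$$E=N+u_2+u_3+\cdots,\qquad u_j\in\mathfrak g^0_j.$$
Its *defect* is $\omega=[m,E]-m$. The components of the defect are $\omega_1=\omega_2=0$ and
$$\omega_k=(k-2)\,m_k+\delta u_{k-1}+\sum_{i=3}^{k-1}[m_i,u_{k+1-i}]\qquad(k\ge3).\tag{1}$$

**Lemma 3.** Let $E$ be an Euler operator. The formula
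$$Fx=\binom{E-1}{\ell-1}x=\frac{(E-1)(E-2)\cdots(E-\ell+1)}{(\ell-1)!}\,x\qquad(x\in T_\ell)$$
defines an isotopy with $E=FNF^{-1}$.

*Proof.* The operator $E$ acts on $T_{\le j}/T_{<j}$ as multiplication by $j$. Hence $Fx\equiv x$ modulo $T_{<\ell}$, so $F_1=\mathrm{id}$ and $F$ is invertible. For the same reason, $(E-1)\cdots(E-\ell)$ kills $T_{\le\ell}$. Thus $EFx=\ell Fx$, that is, $EF=FN$.

Since $E$ and $N$ are coderivations, both $\Delta Fx$ and $(F\otimes F)\Delta x$ are killed by $E\otimes1+1\otimes E-\ell$. Both equal $\Delta x$ plus terms of total length less than $\ell$. If their difference were nonzero, its top component would have total length $j<\ell$ and would be killed by the unit $j-\ell$. So $\Delta F=(F\otimes F)\Delta$. ∎

**Proposition 4.** For $1\le n\le\infty$, the following are equivalent.

(i) Some Euler operator has $\omega_k=0$ for all $k\le n+2$.

(ii) Some isotopy $F$ has $(F^{-1}mF)_k=0$ for $3\le k\le n+2$.

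(iii) $A$ is $n$-formal.

(iv) $K_n=0$.

For $n=\infty$, condition (ii) says that $A$ is formal.

*Proof.* (i)⇒(ii). Write $E=FNF^{-1}$ by Lemma 3, and put $m'=F^{-1}mF$. Then
$$F^{-1}\omega F=[m',N]-m'=\sum_k(k-2)\,m'_k.$$
The left side has no components of arity at most $n+2$, and $k-2$ is invertible for $k\ge3$.

(ii)⇒(iii). The substitution $X\mapsto\sum_k h^{k-1}X_k$ respects composition. It sends $m$ to $h\tilde m$, and it sends $F$ to a series $\Phi$ compatible with $\Delta$. Hence, with $m'=F^{-1}mF$,
$$\Phi^{-1}\tilde m\Phi=\sum_k h^{k-2}m'_k\equiv m_2\pmod{h^{n+1}}.$$

(iii)⇒(iv). Differentiate the two congruences that define $n$-formality. Modulo $h^n$, they show that $U=(\partial_h\Phi)\Phi^{-1}$ is a coderivation and that $\partial_h\tilde m+[\tilde m,U]\equiv0$.

(iv)⇒(i). Choose $U\in\mathfrak g^0[[h]]$ with $\partial_h\tilde m+[\tilde m,U]\equiv0$ modulo $h^n$. For $j\ge2$, let $u_j$ be the arity $j$ component of the coefficient of $h^{j-2}$ in $U$. The arity $k$ component of the coefficient of $h^{k-3}$ in $\partial_h\tilde m+[\tilde m,U]$ is then the right side of (1). It vanishes when $k-3<n$. ∎

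**Lemma 5.** Let $n$ be finite and let $A$ be $n$-formal. If an Euler operator has $\omega_k=0$ for $k<n+2$, then $\omega_{n+2}$ is a $\delta$-coboundary.

*Proof.* Conjugating both $m$ and $E$ by an isotopy conjugates $\omega$. This leaves $m_2$ and $\omega_{n+2}$ unchanged, and $E$ remains an Euler operator. By Proposition 4(ii), we may therefore assume $m_3=\dots=m_{n+2}=0$. Now (1) reads $\omega_{n+2}=\delta u_{n+1}$. ∎

**Proposition 6.** If $A$ is not formal, there are a finite $n$ and a $\delta$-cocycle $c\in\mathfrak g^1_{n+2}$ that is not a coboundary, but becomes one over every $S$ for which $A_S$ is $n$-formal.

*Proof.* Use (1) to solve $\omega_3=0,\ \omega_4=0,\dots$ successively for $u_2,u_3,\dots$, making arbitrary choices. If this never stopped, $A$ would be formal by Proposition 4. So some equation $\omega_{n+2}=0$ has no solution $u_{n+1}$.

Set $u_j=0$ for $j\ge n+1$ and put $c=\omega_{n+2}$. By (1), $c$ is not a coboundary. Since $m^2=0$, we have $[m,\omega]=0$, and the component of arity $n+3$ of this equation is $\delta c=0$. The last assertion is Lemma 5 applied to $A_S$. ∎

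Taking $S=R$ shows that an algebra which is $n$-formal for every finite $n$ is formal. The other assertions of Theorem 1 are contained in Proposition 4. ∎

## 4. Proof of Theorem 2

Now $A$ is finitely generated and projective. Hence so is each $\mathfrak g^p_k$, and its formation commutes with every base change. The cokernels
$$Q_k=\mathfrak g^1_k/\delta\mathfrak g^0_{k-1}$$
therefore also commute with every base change.

**Parts (a) and (b).** Suppose that $A_S$ is formal and $A$ is not. Proposition 6 gives a cocycle whose class in $Q_{n+2}$ is nonzero but vanishes in $Q_{n+2}\otimes_RS$.

If $S$ is faithfully flat, this is impossible, since $M\to M\otimes_RS$ is injective for every module $M$. If $S=\operatorname{Frac}R$, the class is a nonzero torsion element of $HH^2_c$, contrary to the hypothesis of (b). ∎

**Part (c).** For fixed $k-p$, the modules $\mathfrak g^p_k$ form a bounded below complex under $\delta$. Its cohomology modules are direct summands of the modules $HH^{p+1}_c$, so they are projective. By Lemma 7 below, each $Q_k$ is projective. This is all that we use from the hypothesis.

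Choose decompositions
$$\mathfrak g^1_k=\delta\mathfrak g^0_{k-1}\oplus W_k.$$
By (1), we can choose $u_2,u_3,\dots$ successively so that $\omega_k\in W_k$ for all $k\ge3$. Let $J$ be the ideal generated by the coordinates of the defect:
$$J=\bigl(\lambda(\omega_k)\ :\ k\ge3,\ \lambda\in\operatorname{Hom}_R(\mathfrak g^1_k,R)\bigr).$$
Then $JS=0$ if and only if the base change $\omega_S$ of $\omega$ is zero.

If $\omega_S=0$, then $A_S$ is formal by Proposition 4. Conversely, let $A_S$ be formal. A first nonzero component of $\omega_S$ would be a coboundary by Lemma 5. It would also lie in $W_k\otimes_RS$, which is a complement to the coboundaries over $S$. Hence $\omega_S=0$. ∎

It remains to prove a fact of commutative algebra. For noetherian rings, Lunts deduces it from the Auslander–Buchsbaum formula [L, 3.6, 3.7]. The following argument works over any commutative ring.

**Lemma 7.** Let $C=(C^0\to C^1\to\cdots)$ be a complex of finitely generated projective $R$-modules with projective cohomology modules $H^i$. Then the cokernels of its differentials are projective.

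*Proof.* The cokernels are finitely presented, so we may assume that $R$ is local. Projective modules over a local ring are free [Kap], and the free submodule $H^0\subset C^0$ has finite rank.

Consider the matrices of the two maps $H^0\to C^0\to C^1$. A unit entry in the first lets us split off from $C$ a summand $R$ in degree $0$. A unit entry in the second lets us split off a summand $R\xrightarrow{1}R$ in degrees $0,1$. After finitely many such steps, all entries $x_1,\dots,x_r$ of both matrices lie in the maximal ideal. We claim that now $C^0=0$.

Let $P$ be the Koszul complex on $x_1,\dots,x_r$, graded cohomologically. Its cohomology is killed by the $x_i$, and is nonzero because it includes $R/(x_1,\dots,x_r)$. Shift $P$ so that its lowest nonzero cohomology module $M$ lies in degree $0$. For any complex $D$ of free modules in nonnegative degrees, we then have
$$H^0(D\otimes P)=\ker(D^0\otimes M\to D^1\otimes M).$$

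Since the $H^i$ are projective, there is a quasi-isomorphism $(H,0)\to C$ extending the inclusion $H^0\subset C^0$. It remains a quasi-isomorphism after tensoring with the bounded free complex $P$. Consequently
$$H^0\otimes M\to C^0\otimes M\to C^1\otimes M$$
is exact. Both maps are zero, because the $x_i$ kill $M$. Thus $C^0\otimes M=0$, and the free module $C^0$ is zero.

Repeat the argument in degrees $1,\dots,i$. This writes $C$ as a direct sum of shifts of $R$, shifts of $R\xrightarrow{1}R$, and a complex of free modules in degrees greater than $i$. So the cokernel of $C^i\to C^{i+1}$ is free. ∎

## 5. Remarks

**Seidel's criterion.** Let $G$ be the operator that multiplies each homogeneous element of $T$ by its degree. Then $[G,m]=m$, so $\omega=[m,E+G]$. The arity one part of $E+G$ is the grading derivation $a\mapsto\deg(a)\,a$ of $A$. For $n=\infty$, the implication (i)⇒(ii) is therefore Seidel's criterion for the complex $\mathfrak g$, with a closed formula for the isomorphism.

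**The first higher product** ([L, 5.7(b)]). Suppose $m_3=\dots=m_{n+1}=0$. Then $A$ is $n$-formal if and only if $m_{n+2}$ is a coboundary. For necessity, apply Lemma 5 to $E=N$. For sufficiency, apply Proposition 4 to $E=N+u_{n+1}$ with $\delta u_{n+1}=-n\,m_{n+2}$.

**Arbitrary deformations** ([L, 4.5]). We did not need Kaledin's criterion for a general deformation $\mu(h)$ in place of $\tilde m$, but Moser's standard argument proves it. The implication (iii)⇒(iv) is unchanged.

Conversely, suppose $\partial_h\mu+[\mu,U]\equiv0$ modulo $h^n$, and solve $\partial_h\Phi=U\Phi$ with $\Phi(0)=\mathrm{id}$. Both $\Delta\Phi$ and $(\Phi\otimes\Phi)\Delta$ solve $\partial_hY=(U\otimes1+1\otimes U)Y$ with $Y(0)=\Delta$, so they agree. Also $\partial_h(\Phi^{-1}\mu\Phi)\equiv0$ modulo $h^n$. Hence $\Phi^{-1}\mu\Phi\equiv\mu(0)$ modulo $h^{n+1}$.

## Appendix. Zigzags and DG algebras

This standard material only matches our definitions with those of [L]. We use the bar–cobar adjunction and two published results.

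- A DG $R$-algebra $\mathcal A$ with projective cohomology admits an $A_\infty$-quasi-isomorphism $A\to\mathcal A$, where $A$ is $H(\mathcal A)$ with a minimal $A_\infty$-structure extending its product ([Kad]; see [Pe]).
- Non-unital DG $R$-algebras form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections [Hi, §4].

For any $A_\infty$-algebra $X$, filter the DG algebra $\Omega BX$, the cobar construction of its bar construction, by the number of letters. Each gap between letters is either cut or uncut. So the $\ell$-th graded piece is, up to shift,
$$X^{\otimes\ell}\otimes(R\xrightarrow{1}R)^{\otimes(\ell-1)},$$
which is contractible for $\ell\ge2$. Hence the inclusion $X\to\Omega BX$ is a quasi-isomorphism of complexes.

It follows that $\Omega B$ turns $A_\infty$-quasi-isomorphisms into DG quasi-isomorphisms, and that the counit $\Omega BX\to X$ is a quasi-isomorphism when $X$ is a DG algebra. Thus two DG algebras are joined by a zigzag of $A_\infty$-quasi-isomorphisms if and only if they are joined by a zigzag of DG quasi-isomorphisms.

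Now let $A$ be minimal and projective, and suppose that a zigzag joins it to $(A,m_2)$. Then a DG zigzag joins $\Omega BA$ to $(A,m_2)$. The algebra $\Omega BA$ is cofibrant: it is built by freely adjoining the projective modules $T_\ell[-1]$ in turn, and their differentials involve only earlier generators because $m_1=0$. Every object is fibrant, so there is a single quasi-isomorphism $\Omega BA\to(A,m_2)$.

By adjunction, this is an $A_\infty$-morphism $f\colon A\to(A,m_2)$ whose linear part is an automorphism of $(A,m_2)$. Composing $f$ with the inverse of that automorphism gives an isotopy. Conversely, an isotopy is a quasi-isomorphism. So the two definitions of formality agree.

Finally, let $\mathcal A$ be a DG algebra with projective cohomology and minimal model $A\to\mathcal A$. By the above, $\mathcal A$ is DG formal if and only if $A$ is formal. The map $A_S\to\mathcal A\otimes_RS$ is again a quasi-isomorphism if $S$ is flat. It is one for every $S$ if $\mathcal A$ is cofibrant as a complex, since the linear part of $A\to\mathcal A$ is then a homotopy equivalence. Theorem 2 therefore gives the DG statements [L, 6.9–6.11] as well.
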